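\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\tim}{\widehat{\otimes}_\pi}

\begin{document}

\title[Polyhedrality of projective tensor products of $C(K)$ spaces]{Polyhedrality of projective tensor products of spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There are two classical reasons for a Banach space to be $c_0$-saturated: it may embed into $C(K)$ for a countable compact space $K$, or, more generally, it may be isomorphically polyhedral. Projective tensor products of such spaces $C(K)$ are known to be $c_0$-saturated, and we determine which of the two reasons applies to them. We prove that $C(K_1)\tim\cdots\tim C(K_d)$ is isomorphically polyhedral, and hence has an equivalent real analytic norm, whenever $K_1,\ldots,K_d$ are countable compact metric spaces. We also prove that $c_0\tim c_0$ does not embed into $C(K)$ for any scattered compact space $K$. Consequently, no projective tensor product of two infinite dimensional Banach spaces does.

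The first result rests on a new criterion for polyhedrality. The second cannot be obtained from the Szlenk index. We derive it by iterating the upper and lower $\ell_2$ estimates, given by Grothendieck's inequality and by Rademacher functions, with which Causey, Galego and Samuel classified the spaces $C(K)\tim C(L)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All Banach spaces in this paper are real. Subspaces are closed, operators are bounded and linear, and an embedding is an isomorphism onto a subspace. For a compact Hausdorff space $K$ and a Banach space $Y$, we write $C(K,Y)$ for the space of continuous functions from $K$ to $Y$ with the supremum norm, and $C(K)=C(K,\rr)$. The space $C([0,\alpha])$, $\alpha$ an ordinal, is abbreviated to $C(\alpha)$. A Banach space is \emph{$c_0$-saturated} if each of its infinite dimensional subspaces contains an isomorphic copy of $c_0$.

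In 1959 Pe\l czy\'nski and Semadeni \cite{PS} proved that $C(K)$ is $c_0$-saturated when $K$ is scattered, and in particular when $K$ is countable. A year later Klee \cite{Klee} introduced the \emph{polyhedral} spaces, those in which the unit ball of every finite dimensional subspace is a polytope. A space is \emph{isomorphically polyhedral} if it has an equivalent polyhedral norm. The work of Fonf (see \cite{Fonf} and \cite[Section 6]{FLP}) connected the two notions. It shows that, for a separable Banach space $X$, each of the following properties implies the next one:
\begin{enumerate}[(A)]
\item $X$ embeds into $C(K)$ for some countable compact metric space $K$;
\item $X$ is isomorphically polyhedral;
\item $X$ is $c_0$-saturated.
\end{enumerate}
Neither implication can be reversed. For the first see Gasparis \cite{Gasparis} and the earlier example of Alspach \cite{Alspach}, and for the second see Leung \cite{Leung}. Property (B) is also important in renorming theory, since Deville, Fonf and H\'ajek \cite{DFH} showed that it yields real analytic norms.

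If $K$ and $L$ are countable, the injective tensor product of $C(K)$ and $C(L)$ is $C(K\times L)$, so it has all three properties. The projective tensor product is another matter, and it preserves neither (B) nor (C) in general. For instance, there is an isomorphically polyhedral space $E$ with a quotient isomorphic to $\ell_2$ \cite{Gasparis}. Then $\ell_2\tim\ell_2$, and hence $\ell_1$, is a quotient of $E\tim E$, so $E\tim E$ contains $\ell_1$. Nevertheless, Galego and Samuel \cite{GS} proved that $C(K)\tim C(L)$ has property (C) for countable $K$ and $L$, and Causey \cite{Causey} extended this to any finite number of scattered factors.

This leaves the problem of deciding whether these spaces have property (B), or even property (A). As far as we know, both questions have been open already for $c_0\tim c_0$. We answer both of them.

\begin{theorem}\label{main1}
If $K_1,\ldots,K_d$ are countable compact metric spaces, then $C(K_1)\tim\cdots\tim C(K_d)$ is isomorphically polyhedral. In particular, it has an equivalent norm which is real analytic away from the origin.
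\end{theorem}

\begin{theorem}\label{main2}
If $X_1$ and $X_2$ are infinite dimensional Banach spaces and $K$ is a scattered compact Hausdorff space, then $X_1\tim X_2$ does not embed into $C(K)$. In particular, $c_0\tim c_0$ does not embed into $C(\alpha)$ for any ordinal $\alpha$.
\end{theorem}

Theorem \ref{main1} is part of Theorem \ref{final1}. It strengthens the saturation theorems of \cite{GS} and \cite{Causey}, and we know of no earlier proof that $c_0\tim c_0$ has even a twice differentiable equivalent norm. Theorem \ref{main2} follows from Corollary \ref{final3}. One can ask whether it is the first step of a hierarchy.

\begin{problem}
Are there countable compact metric spaces $K$ and $L$ such that $c_0\tim c_0\tim c_0$ embeds into $C(K)\tim C(L)$?
\end{problem}

It is known that $K=L=[0,\omega]$ will not do, see \cite{CD}.

\medskip

The work closest to ours is the isomorphic classification of the spaces $C(K)\tim C(L)$, $K$ and $L$ countable, by Causey, Galego and Samuel \cite{CGS}. The Szlenk index of such a space is the larger of the indices of its factors \cite{CGS1}, so they refine it by functionals $\mathbf g_{\xi,\zeta}$, which measure $\ell_2$ combinations of convex blocks of weakly null trees. Their estimates imply that $C(\omega^{\omega^\xi})\tim c_0$ does not embed into $C(\omega^{\omega^\xi})$. For $c_0\tim c_0$ this excludes only the target $c_0$. Indeed, $c_0\tim c_0$ has Szlenk index $\omega$ (see \cite{DK,CGS1}), so $\mathbf g_{\xi,\zeta}(c_0\tim c_0)=0$ for all $\xi\geqslant1$ \cite[Section 16]{CGS}. Thus neither the Szlenk index nor these functionals can exclude an embedding into $C(\omega^\omega)$.

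Our proofs are related to the ideas behind the functionals rather than to the functionals themselves. In \cite[Sections 17--19]{CGS} a tensor is split into a far corner, where both factors are supported near infinity, and a remainder which lives in products of lower rank. Rademacher averaging shows that successive corners behave like the basis of $c_0$, and the remainder is handled by induction. The proof of Theorem \ref{main1} has a similar structure. The difficulty is that the corners have infinite codimension and that a tensor can decay along them arbitrarily slowly. We overcome it with Theorem \ref{criterion}, in which each functional is cut off as soon as its norm on the corner drops to $1/2$.

For Theorem \ref{main2} we take from \cite{CGS} the pair of $\ell_2$ estimates on which the functionals are built. Grothendieck's inequality gives an upper estimate for tensors with disjoint supports in one variable, and Rademacher functions in the other variable give a matching lower estimate. See \cite[Sections 2 and 4]{CGS}; the use of such estimates in these spaces goes back to \cite{CPV}. Our weights $\sqrt{p_k}$ play the part of the weights $q^{\xi,\zeta}$ of \cite{CGS}. The new point is to iterate the two estimates in such a way that they separate. After $n$ steps we have a matrix of norm at least $n/2$, while the columns that any one point of $K$ can detect form a matrix of norm $O(\sqrt n)$.

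The next three sections collect preliminary facts on tensor norms, polyhedral spaces and convex weights. Sections \ref{seccriterion} and \ref{secsums} deal with polyhedrality, and Sections \ref{secblocks}--\ref{secoperators} deal with embeddings. The main theorems are deduced in Section \ref{last}.

\section{Tensor products and the factorization norm}\label{sectensor}

We denote by $B_X$ and $S_X$ the closed unit ball and the unit sphere of $X$. Our reference for projective tensor products is \cite{Ryan}. The unit ball of $X_1\tim\cdots\tim X_d$ is the closed convex hull of the tensors $x_1\otimes\cdots\otimes x_d$, $x_i\in B_{X_i}$. Operators $T_1,\ldots,T_d$ on the factors induce an operator $T_1\otimes\cdots\otimes T_d$ of norm $\prod_i\|T_i\|$. The following fact is well known.

\begin{lemma}\label{sub}
For $1\leqslant i\leqslant d$, let $E_i$ be a subspace of $X_i$ which is isomorphic to a $C(K)$ space. Then the natural map $E_1\tim\cdots\tim E_d\to X_1\tim\cdots\tim X_d$ is an embedding.
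\end{lemma}

\begin{proof}
By changing one factor at a time, it suffices to treat $j\otimes I_G$, where $j$ is the inclusion of $E=E_i$ into $X=X_i$ and $G$ is any Banach space. Since $E^{**}$ is injective, there is $u:X\to E^{**}$ such that $uj$ is the canonical map $\kappa:E\to E^{**}$. Then $(u\otimes I_G)(j\otimes I_G)=\kappa\otimes I_G$, which is an isometry by \cite[Corollary 2.14]{Ryan}.
\end{proof}

Let $I$ and $J$ be countable sets. By a \emph{matrix} on $I\times J$ we mean a finitely supported function $A:I\times J\to\rr$. We identify it with $\sum A(i,j)\,e_i\otimes e_j\in c_0(I)\tim c_0(J)$ and write $\|A\|_\pi$ for its norm in that space. For $F\subset J$, we let $A_F$ be the matrix obtained from $A$ by replacing the columns outside $F$ by zero. Put
\[
\gamma(A)=\inf\Bigl\{\sup_i\|x_i\|\,\sup_j\|y_j\| : A(i,j)=\langle x_i,y_j\rangle\text{ for all }i,j\Bigr\},
\]
where the vectors $x_i,y_j$ range over Hilbert spaces. This is the usual norm of factorization through a Hilbert space. It does not change if rows or columns are repeated, or if zero rows or columns are added. It does not increase if columns are replaced by zero, and $\gamma(f\otimes g)\leqslant\|f\|_\infty\|g\|_\infty$. Grothendieck's inequality (see \cite{Pisier}) states that there is a constant $k_G$ such that
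\begin{equation}\label{groth}
\|A\|_\pi\leqslant k_G\,\gamma(A)\quad\text{for every matrix }A.
\end{equation}
Part $(i)$ of the next lemma is the form in which we use the upper $\ell_2$ estimate of \cite[Lemma 1.1]{CPV} and \cite[Proposition 2.1]{CGS}.

\begin{lemma}\label{gamma}
Let $A_1,\ldots,A_m$ be matrices on $I\times J$, and suppose that no row is non-zero in two of them.
\begin{enumerate}[(i)]
\item $\gamma(\sum_kA_k)\leqslant(\sum_k\gamma(A_k)^2)^{1/2}$.
\item If also no column is non-zero in two of them, then $\gamma(\sum_kA_k)\leqslant\max_k\gamma(A_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\ee>0$ and write $A_k(i,j)=\langle x^k_i,y^k_j\rangle$ with $\|x_i^k\|\leqslant1$ and $\|y_j^k\|\leqslant\gamma(A_k)+\ee$. We may take the vectors which correspond to zero rows or columns of $A_k$ to be zero. In the Hilbertian direct sum, put $x_i=(x_i^k)_{k=1}^m$ and $y_j=(y^k_j)_{k=1}^m$. Then $\langle x_i,y_j\rangle=\sum_kA_k(i,j)$. Each $x_i$ has at most one non-zero coordinate, so $\|x_i\|\leqslant1$, and $(i)$ follows. In case $(ii)$, each $y_j$ also has at most one non-zero coordinate.
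\end{proof}

\section{On isomorphically polyhedral spaces}\label{secpoly}

It is immediate from the definition that subspaces and finite direct sums of isomorphically polyhedral spaces are isomorphically polyhedral. A \emph{boundary} of a norm on $X$ is a set $B\subset B_{X^*}$ such that for every $x\in X$ there is $\phi\in B$ with $\phi(x)=\|x\|$. We say that a norm $\|\cdot\|$ is \emph{approximable} by norms of a certain kind if, for each $\ee>0$, there is a norm $|\cdot|$ of that kind with $\|\cdot\|\leqslant|\cdot|\leqslant(1+\ee)\|\cdot\|$. We need the following two theorems.

\begin{theorem}[Fonf; see {\cite{Fonf}, \cite[Section 6]{FLP}}]\label{fonf}
A polyhedral norm on a separable space has a countable boundary. Conversely, a Banach space whose norm has a countable boundary is isomorphically polyhedral. Every isomorphically polyhedral space is $c_0$-saturated.
\end{theorem}

\begin{theorem}[Deville, Fonf and H\'ajek \cite{DFH}]\label{dfh}
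On a separable isomorphically polyhedral space, every equivalent norm is approximable by polyhedral norms, and also by norms which are real analytic away from the origin.
\end{theorem}

The next lemma combines them with the familiar device of enlarging the $n$th term of a supremum by a factor which tends to $1$ (compare \cite{Fonf,Hajek}).

\begin{lemma}\label{pieces}
Let $X$ be a separable Banach space. For each $n\in\nn$, let $Y_n$ be a subspace such that $X/Y_n$ is isomorphically polyhedral, and let $p_n$ be a seminorm on $X$ which vanishes on $Y_n$. Suppose that $p=\sup_np_n$ is an equivalent norm on $X$ and that this supremum is attained at every point. Then $X$ is isomorphically polyhedral.
\end{lemma}

\begin{proof}
Let $d_n(x)=\inf_{y\in Y_n}p(x+y)$. Then $p_n\leqslant d_n\leqslant p$, so $r_n=p_n+2^{-n}d_n$ induces an equivalent norm on $X/Y_n$. By Theorems \ref{fonf} and \ref{dfh}, there is a norm $q_n$ on $X/Y_n$ with a countable boundary $B_n$ such that
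\[
(1+2^{-n})r_n\leqslant q_n\leqslant(1+2^{1-n})r_n.
\]
Regard $q_n$ as a seminorm on $X$ and $B_n$ as a subset of $X^*$. We have
\[
(1+2^{-n})p_n\leqslant q_n\leqslant(1+2^{1-n})(1+2^{-n})p,
\]
so $q=\sup_nq_n$ is an equivalent norm on $X$. Given $x\neq0$, choose $m$ with $p_m(x)=p(x)$. Then
\[
\limsup_nq_n(x)\leqslant p(x)<q_m(x).
\]
Hence the supremum which defines $q(x)$ is attained. Therefore $\bigcup_nB_n$ is a countable boundary of $q$, and Theorem \ref{fonf} applies.
\end{proof}

\section{Some convenient weights on countable compact spaces}\label{secweights}

A \emph{probability vector} is a finite sequence $p=(p_k)_{k=1}^m$ of non-negative numbers with sum $1$. We write $p(G)=\sum_{k\in G}p_k$. The weights of \cite{CGS} are repeated averages of a prescribed order. We need no control of the order, so Mazur's theorem is enough.

\begin{lemma}\label{weights}
Let $K$ be a countable compact metric space, let $(u_k)_{k=1}^\infty$ be a pointwise null sequence of non-negative functions in $C(K)$, and let $\ee,\delta>0$. Then there are $k_1<\cdots<k_m$ and a probability vector $(p_j)_{j=1}^m$ such that for each $t\in K$ there is $G\subset\{1,\ldots,m\}$ with
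\[
p(G)\leqslant\delta\qquad\text{and}\qquad\sum_{j\leqslant m,\ j\notin G}u_{k_j}(t)\leqslant\ee.
\]
\end{lemma}

\begin{proof}
Write $K=\{t_1,t_2,\ldots\}$. Choose $k_1<k_2<\cdots$ so that $u_{k_j}(t_i)\leqslant2^{-j}\ee/j$ whenever $i\leqslant j$. The continuous functions $v_j=\min\{1,2^ju_{k_j}/\ee\}$ are uniformly bounded and pointwise null, hence weakly null. By Mazur's theorem there is a probability vector $(p_j)_{j=1}^m$ with $\|\sum_jp_jv_j\|\leqslant\delta$. Given $t$, let $G=\{j\leqslant m:v_j(t)=1\}$. Then $p(G)\leqslant\delta$, and $u_{k_j}(t)<2^{-j}\ee$ for all the remaining $j\leqslant m$.
\end{proof}

\section{A sufficient condition for a space to be isomorphically polyhedral}\label{seccriterion}

In this section we prove the criterion on which Theorem \ref{main1} depends. Its hypothesis resembles property $(m_\infty)$ of Kalton and Werner \cite{KW}, but it allows subspaces of infinite codimension.

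\begin{theorem}\label{criterion}
Let $X$ be a separable Banach space and let $X=Y_0\supset Y_1\supset Y_2\supset\cdots$ be subspaces. Suppose that
\begin{enumerate}[(a)]
\item $X/Y_n$ is isomorphically polyhedral for every $n\geqslant1$;
\item for every $x\in S_X$, the numbers $\delta_n(x)=\sup\{\|x+y\|:y\in B_{Y_n}\}-1$ tend to $0$.
\end{enumerate}
Then $X$ is isomorphically polyhedral.
\end{theorem}

\begin{proof}
We may assume that $X\neq\{0\}$. For $\phi\in X^*$, let $m_n(\phi)$ be the norm of the restriction of $\phi$ to $Y_n$. This is non-increasing in $n$. Since $B_{Y_n}$ is symmetric, for $x\in S_X$ we have
\begin{equation}\label{dual}
|\phi(x)|+m_n(\phi)=\sup_{y\in B_{Y_n}}|\phi(x+y)|\leqslant(1+\delta_n(x))\|\phi\|.
\end{equation}
It follows that $\lim_nm_n(\phi)\leqslant\|\phi\|-|\phi(x)|$ for all $x\in S_X$. Thus $\lim_nm_n(\phi)=0$.

For $n\geqslant1$, let $W_n$ be the set of all differences $\phi-\psi$, where $\phi,\psi\in X^*$ satisfy
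\begin{equation}\label{W}
\|\phi\|\leqslant1,\qquad m_{n-1}(\phi)>\tfrac12,\qquad\psi|_{Y_n}=\phi|_{Y_n},\qquad\|\psi\|=m_n(\phi)\leqslant\tfrac12.
\end{equation}
Put $p_n(x)=\sup\{|w(x)|:w\in W_n\}$, with $p_n=0$ if $W_n$ is empty. This is a seminorm which vanishes on $Y_n$, and $p_n\leqslant\frac32\|\cdot\|$. Fix $x\in S_X$. We claim that
\begin{equation}\label{gap}
\limsup_np_n(x)\leqslant\tfrac12<\sup_np_n(x).
\end{equation}

Let $\phi$ and $\psi$ satisfy \eqref{W}. Applying \eqref{dual} to $\phi$, with the index $n-1$, gives $|\phi(x)|\leqslant\frac12+\delta_{n-1}(x)$. Since $m_n(\psi)=\|\psi\|\leqslant\frac12$, applying it to $\psi$, with the index $n$, gives $|\psi(x)|\leqslant\frac12\delta_n(x)$. Hence
\[
p_n(x)\leqslant\tfrac12+\delta_{n-1}(x)+\tfrac12\delta_n(x),
\]
which proves the first inequality in \eqref{gap}.

For the second, consider the integers $k\geqslant0$ for which there is $\phi\in X^*$ with
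\begin{equation}\label{norming}
\|\phi\|=\phi(x)=m_k(\phi)=1.
\end{equation}
By the Hahn--Banach theorem, $k=0$ is one of them. By \eqref{dual}, each of them satisfies $\delta_k(x)\geqslant1$, so there are only finitely many. Let $k$ be the largest, and fix $\phi$ as in \eqref{norming}. Let $n$ be the least integer with $m_n(\phi)\leqslant\frac12$. Then $n>k$. Let $\psi$ be a norm preserving extension of $\phi|_{Y_n}$ to $X$, so that $\phi-\psi\in W_n$. If $\psi(x)\geqslant\frac12$, then
\[
\|2\psi\|=2\psi(x)=m_n(2\psi)=1,
\]
contrary to the maximality of $k$. Therefore $\psi(x)<\frac12$, and $p_n(x)\geqslant\phi(x)-\psi(x)>\frac12$. This proves \eqref{gap}.

By \eqref{gap} and homogeneity, $p=\sup_np_n$ satisfies $\frac12\|\cdot\|\leqslant p\leqslant\frac32\|\cdot\|$, and the supremum is attained at every point. Lemma \ref{pieces} completes the proof.
\end{proof}

\section{On projective tensor products of iterated $c_0$-sums}\label{secsums}

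Our aim here is to apply Theorem \ref{criterion} to a class of factors which includes the spaces $C(K)$ with $K$ countable (Theorem \ref{sums}).

\begin{definition}
Let $\mathcal C_0$ be the class of spaces of dimension at most $1$. For $0<\alpha<\omega_1$, let $\mathcal C_\alpha$ be the class of spaces isomorphic to a sum $(\bigoplus_{k=1}^\infty E_k)_{c_0}$ with all $E_k\in\bigcup_{\beta<\alpha}\mathcal C_\beta$. The members of $\mathcal C=\bigcup_{\alpha<\omega_1}\mathcal C_\alpha$ are called \emph{iterated $c_0$-sums}.
\end{definition}

These spaces are separable. The class $\mathcal C$ contains the finite dimensional spaces, and it is closed under finite sums and countable $c_0$-sums.

\begin{lemma}\label{CK}
If $K$ is a countable compact metric space, then $C(K)\in\mathcal C$.
\end{lemma}

\begin{proof}
We use induction on the Cantor--Bendixson index of $K$, the case of finite $K$ being clear. Let $D$ be the last non-empty derived set of $K$, which is finite. The set $K\setminus D$ is a countable disjoint union of compact open sets $K_k$, each of smaller index than $K$. The functions which vanish on $D$ form a subspace of finite codimension in $C(K)$, and this subspace is isometric to $(\bigoplus_kC(K_k))_{c_0}$.
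\end{proof}

The next lemma is a standard averaging argument, of the same kind as \cite[Proposition 2.2(i)]{CGS}.

\begin{lemma}\label{corner}
For $1\leqslant i\leqslant d$, let $X_i$ be the $\ell_\infty$-sum of two subspaces, with corresponding projections $P^i$ and $Q^i=I-P^i$. Put $P=P^1\otimes\cdots\otimes P^d$ and $Q=Q^1\otimes\cdots\otimes Q^d$. Then $\|Px+Qy\|\leqslant1$ for all $x,y$ in the unit ball of $X_1\tim\cdots\tim X_d$.
\end{lemma}

\begin{proof}
By convexity and continuity, we may assume that $x=a_1\otimes\cdots\otimes a_d$ and $y=b_1\otimes\cdots\otimes b_d$ with $a_i,b_i\in B_{X_i}$. Let $(\theta_1,\ldots,\theta_d)$ be uniformly distributed over the sequences of signs whose product is $1$. The expectation of $\prod_{i\in S}\theta_i$ is $1$ if $S=\varnothing$ or $S=\{1,\ldots,d\}$, and it is $0$ otherwise. Hence
\[
Px+Qy=\mathbb E\,\bigl[(P^1a_1+\theta_1Q^1b_1)\otimes\cdots\otimes(P^da_d+\theta_dQ^db_d)\bigr].
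\]
Every factor on the right has norm at most $1$.
\end{proof}

\begin{theorem}\label{sums}
If $X_1,\ldots,X_d\in\mathcal C$, then $X=X_1\tim\cdots\tim X_d$ is isomorphically polyhedral.
\end{theorem}

\begin{proof}
Let $X_i\in\mathcal C_{\alpha_i}$. We use induction on $d$ and, for fixed $d$, on $(\alpha_1,\ldots,\alpha_d)$ in the lexicographic order. If some $\alpha_i$ is $0$, then $X$ either has dimension at most $1$ or is isomorphic to a product of $d-1$ members of $\mathcal C$. So suppose that all the $\alpha_i$ are positive. After renorming the factors, we may assume that
\[
X_i=\Bigl(\bigoplus_{k=1}^\infty E^i_k\Bigr)_{c_0},\qquad E^i_k\in\bigcup_{\beta<\alpha_i}\mathcal C_\beta.
\]
Let $P_n^i$ be the projection of $X_i$ onto its first $n$ summands, and let $Q_n^i=I-P_n^i$. Define
\[
P_n=P_n^1\otimes\cdots\otimes P_n^d,\qquad Q_n=Q_n^1\otimes\cdots\otimes Q_n^d,\qquad Y_n=Q_nX.
\]
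The $Y_n$ are decreasing subspaces with $Y_0=X$. We check the hypotheses of Theorem \ref{criterion}.

The operators $P_n$ are contractions which converge to the identity on elementary tensors, hence at every point. If $x\in S_X$ and $y\in B_{Y_n}$, then Lemma \ref{corner} gives
\[
\|x+y\|\leqslant\|x-P_nx\|+\|P_nx+Q_ny\|\leqslant\|x-P_nx\|+1.
\]
Thus $(b)$ holds.

Let $Z_{i,k}$ be the product obtained from $X$ by replacing the factor $X_i$ by $E_k^i$. It is isomorphically polyhedral by the inductive hypothesis. Let $\Pi_{i,k}$ be the natural projection of $X$ onto $Z_{i,k}$. For $k\leqslant n$, it vanishes on $Y_n$. From the identity
\[
I-Q_n=\sum_{i=1}^dQ_n^1\otimes\cdots\otimes Q_n^{i-1}\otimes P_n^i\otimes I\otimes\cdots\otimes I
\]
we obtain
\[
\operatorname{dist}(x,Y_n)\leqslant\|x-Q_nx\|\leqslant\sum_{i=1}^d\sum_{k=1}^n\|\Pi_{i,k}x\|.
\]
Therefore $X/Y_n$ embeds into the finite direct sum of the spaces $Z_{i,k}$, $i\leqslant d$, $k\leqslant n$. Thus $(a)$ holds as well.
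\end{proof}

\section{On blocks and their amalgams}\label{secblocks}

We now turn to Theorem \ref{main2}. In this section we define the operation which will be iterated in its proof. We write $\Delta_m=\{-1,1\}^m$.

\begin{definition}
A \emph{block} is a triple $\mathbf a=(R,C,A)$, where $R$ and $C$ are non-empty finite sets and $A$ is a matrix on $R\times C$. A bilinear form $\Phi$ on $\rr^R\times\rr^C$ is \emph{dominated} if there are probability measures $\mu$ on $R$ and $\nu$ on $C$ such that
\[
|\Phi(f,g)|\leqslant\|f\|_{L_2(\mu)}\|g\|_{L_2(\nu)}\qquad(f\in\rr^R,\ g\in\rr^C).
\]
We write $\langle\Phi,A\rangle=\sum_{i,c}A(i,c)\Phi(e_i,e_c)$, and we let $\lambda(\mathbf a)$ be the supremum of $\langle\Phi,A\rangle$ over all dominated forms $\Phi$.
\end{definition}

If $R\subset I$ and $C\subset J$, a dominated form defines a bilinear form of norm at most $1$ on $c_0(I)\times c_0(J)$. Hence
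\begin{equation}\label{lambda}
0\leqslant\lambda(\mathbf a)\leqslant\|A\|_\pi.
\end{equation}

\begin{definition}\label{amalgam}
Let $\mathbf a_k=(R_k,C_k,A_k)$, $0\leqslant k\leqslant m$, be blocks and let $p=(p_k)_{k=1}^m$ be a probability vector. Form the disjoint unions
\[
R=R_0\sqcup\bigsqcup_{k=1}^m(R_k\times\Delta_1),\qquad C=(C_0\times\Delta_m)\sqcup\bigsqcup_{k=1}^mC_k.
\]
Define matrices $D_0$ and $D_k,H_k$, $1\leqslant k\leqslant m$, on $R\times C$ by
\begin{align*}
D_0\bigl(i,(c,\sigma)\bigr)&=A_0(i,c),&&i\in R_0,\ (c,\sigma)\in C_0\times\Delta_m,\\
D_k\bigl((i,s),c\bigr)&=A_k(i,c),&&(i,s)\in R_k\times\Delta_1,\ c\in C_k,\\
H_k\bigl((i,s),(c,\sigma)\bigr)&=\sqrt{p_k}\,s\,\sigma_k,&&(i,s)\in R_k\times\Delta_1,\ (c,\sigma)\in C_0\times\Delta_m,
\end{align*}
all other entries being zero. The \emph{amalgam} of $\mathbf a_0,\ldots,\mathbf a_m$ with weights $p$ is the block $\mathbf a=(R,C,A)$, where
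\[
A=\sum_{k=0}^mD_k+\sum_{k=1}^mH_k.
\]
\end{definition}

Thus $A$ consists of copies of $A_0,\ldots,A_m$ along the diagonal, with repeated rows or columns. In addition, the rows of the $k$th copy are joined to the columns of the $0$th copy by the $k$th Rademacher function on $\Delta_m$. The notation of Definition \ref{amalgam} is kept in the next two sections.

\section{On upper bounds of $\gamma$ for amalgams}\label{secupper}

The joining matrices $H_k$ can increase $\gamma$ by at most $1$. We show that, if the columns coming from most of $\mathbf a_1,\ldots,\mathbf a_m$ are discarded, then up to a small error they increase only its square by at most $1$.

\begin{proposition}\label{upper}
\begin{enumerate}[(i)]
\item $\gamma(A)\leqslant\max_{0\leqslant k\leqslant m}\gamma(A_k)+1$.
\item Let $G\subset\{1,\ldots,m\}$ and $b\geqslant0$. For each $k\in G\cup\{0\}$, let $F_k\subset C_k$ satisfy $\gamma((A_k)_{F_k})\leqslant b$. Then the set $F=(F_0\times\Delta_m)\cup\bigcup_{k\in G}F_k$ satisfies
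\[
\gamma(A_F)\leqslant\sqrt{b^2+1}+\sqrt{p(G)}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$ The matrices $D_0,\ldots,D_m$ have disjoint rows and disjoint columns, and $\gamma(D_k)=\gamma(A_k)$. The matrices $H_1,\ldots,H_m$ have disjoint rows, and $\gamma(H_k)\leqslant\sqrt{p_k}$. Apply Lemma \ref{gamma} to each of the two families.

$(ii)$ Let $G'=\{1,\ldots,m\}\setminus G$ and $B=(D_0)_F+\sum_{k\in G'}(H_k)_F$. Since $(D_k)_F=0$ for $k\in G'$,
\[
A_F=\Bigl(B+\sum_{k\in G}(D_k)_F\Bigr)+\sum_{k\in G}(H_k)_F.
\]
By Lemma \ref{gamma}$(i)$, the last sum has $\gamma$-norm at most $\sqrt{p(G)}$. The summands of $B$ have disjoint rows, so the same lemma gives $\gamma(B)^2\leqslant b^2+p(G')\leqslant b^2+1$.

The non-zero rows of $B$ lie in $R_0\cup\bigcup_{k\in G'}(R_k\times\Delta_1)$, and its non-zero columns lie in $C_0\times\Delta_m$. For $k\in G$, the matrix $(D_k)_F$ is supported in $(R_k\times\Delta_1)\times C_k$ and has $\gamma$-norm at most $b$. By Lemma \ref{gamma}$(ii)$, the expression in parentheses has $\gamma$-norm at most $\sqrt{b^2+1}$.
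\end{proof}

\section{A lower bound of $\lambda$ for amalgams}\label{seclower}

When all the columns are kept, the gain is linear. The proof extends the Rademacher duality of \cite[Section 4]{CGS}. Its point is that the Rademacher part of the norming form can be added to the forms which norm the $A_k$ at no cost.

\begin{proposition}\label{lower}
We have
\[
2\lambda(\mathbf a)\geqslant\lambda(\mathbf a_0)+\sum_{k=1}^mp_k\lambda(\mathbf a_k)+1.
\]
\end{proposition}

\begin{proof}
For $0\leqslant k\leqslant m$, let $\Phi_k$ be a form on $\rr^{R_k}\times\rr^{C_k}$ dominated by probability measures $\mu_k$ and $\nu_k$. Let $\tau_j$ be the uniform probability on $\Delta_j$, and define probability measures on $R$ and $C$ by
\[
\mu=\tfrac12\mu_0+\tfrac12\sum_{k=1}^mp_k\,(\mu_k\times\tau_1),\qquad
\nu=\tfrac12(\nu_0\times\tau_m)+\tfrac12\sum_{k=1}^mp_k\nu_k.
\]
For $f\in\rr^R$, let $f_0=f|_{R_0}$. For $k\geqslant1$ and $i\in R_k$, let
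\[
f_k(i)=\tfrac12\bigl(f(i,1)+f(i,-1)\bigr),\qquad f_k'(i)=\tfrac12\bigl(f(i,1)-f(i,-1)\bigr).
\]
For $g\in\rr^C$ and $k\geqslant1$, let $g_k=g|_{C_k}$. For $c\in C_0$, let
\[
g_0(c)=\int g(c,\sigma)\,d\tau_m(\sigma),\qquad g'_k(c)=\int\sigma_k\,g(c,\sigma)\,d\tau_m(\sigma).
\]
The functions $1,\sigma_1,\ldots,\sigma_m$ are orthonormal in $L_2(\tau_m)$. By the parallelogram law and Bessel's inequality,
\begin{align}
2\|f\|_{L_2(\mu)}^2&=\|f_0\|_{L_2(\mu_0)}^2+\sum_{k=1}^mp_k\|f_k\|_{L_2(\mu_k)}^2+\sum_{k=1}^mp_k\|f_k'\|_{L_2(\mu_k)}^2,\label{f}\\
2\|g\|_{L_2(\nu)}^2&\geqslant\|g_0\|_{L_2(\nu_0)}^2+\sum_{k=1}^mp_k\|g_k\|_{L_2(\nu_k)}^2+\sum_{k=1}^m\|g_k'\|_{L_2(\nu_0)}^2.\label{g}
\end{align}
Define $\Phi$ by
\begin{equation}\label{Phi}
2\Phi(f,g)=\Phi_0(f_0,g_0)+\sum_{k=1}^mp_k\Phi_k(f_k,g_k)+\sum_{k=1}^m\sqrt{p_k}\Bigl(\int f_k'\,d\mu_k\Bigr)\Bigl(\int g_k'\,d\nu_0\Bigr).
\end{equation}
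The modulus of each term on the right is at most the product of the square roots of the corresponding terms in \eqref{f} and \eqref{g}. By the Cauchy--Schwarz inequality, $\Phi$ is dominated by $\mu$ and $\nu$.

It remains to evaluate $\Phi$ on $A$. The matrix $D_0$ is a combination of tensors $f\otimes g$ in which $f$ is supported in $R_0$, while $g$ is supported in $C_0\times\Delta_m$ and does not depend on $\sigma$. For these, only the first term of \eqref{Phi} can be non-zero, so $2\langle\Phi,D_0\rangle=\langle\Phi_0,A_0\rangle$. In the same way, $2\langle\Phi,D_k\rangle=p_k\langle\Phi_k,A_k\rangle$ for $k\geqslant1$. Finally, $H_k=\sqrt{p_k}\,f\otimes g$, where $f'_k\equiv1$, $g_k'\equiv1$, and all the other components of $f$ and $g$ vanish. So $2\langle\Phi,H_k\rangle=p_k$. Altogether,
\[
2\langle\Phi,A\rangle=\langle\Phi_0,A_0\rangle+\sum_{k=1}^mp_k\langle\Phi_k,A_k\rangle+1.
\]
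Take the supremum over $\Phi_0,\ldots,\Phi_m$.
\end{proof}

\section{On operators from $c_0\tim c_0$ into $C(K,Y)$}\label{secoperators}

Throughout this section, $K$ is a countable compact metric space, $Y$ is a Banach space which contains no copy of $c_0$, and $\eta>0$ is fixed. Given an operator into $C(K,Y)$, we build a block of which each point of $K$ detects only a small part. The auxiliary operator $S$ below is needed only for the induction. It records the joining matrices which accompany a column when its block is placed inside a larger amalgam.

\begin{proposition}\label{induction}
Let $n\geqslant0$ be an integer. For all countably infinite sets $I$ and $J$, all operators
\[
T:c_0(I)\tim c_0(J)\to C(K,Y),\qquad S:c_0(J)\to C(K,Y),
\]
and all $\ee>0$, there is a block $\mathbf a=(R,C,A)$ with $R\subset I$ and $C\subset J$ such that
\begin{enumerate}[(a)]
\item $\gamma(A)\leqslant n$ and $\lambda(\mathbf a)\geqslant n/2$;
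\item for each $t\in K$ there is $F\subset C$ with
\[
\gamma(A_F)\leqslant\sqrt n+n\eta\qquad\text{and}\qquad\bigl\|(TA_{C\setminus F}+S1_{C\setminus F})(t)\bigr\|\leqslant\ee.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $n=0$, take $R$ and $C$ to be singletons, $A=0$ and $F=C$. Assume that the statement holds for $n$, and let $I,J,T,S,\ee$ be given. After relabeling, we may write
\[
I=I_0\sqcup\bigsqcup_{k=1}^\infty(I_k\times\Delta_1),\qquad J=J'\sqcup\bigsqcup_{k=1}^\infty J_k,
\]
where all the sets $I_k$, $J_k$ and $J'$ are infinite.

\emph{Step 1: the blocks $\mathbf a_k$, $k\geqslant1$.} Let $V_k:c_0(J_k)\to c_0(J)$ be the inclusion. Let
\[
U_k:c_0(I_k)\tim c_0(J_k)\to c_0(I)\tim c_0(J)
\]
be the tensor product of the isometry $e_i\mapsto e_{(i,1)}+e_{(i,-1)}$ with $V_k$. Put $T_k=TU_k$ and $S_k=SV_k$. The inductive hypothesis, applied to $T_k$, $S_k$ and $\ee_k=2^{-k}\ee/3$, gives a block $\mathbf a_k=(R_k,C_k,A_k)$ with $R_k\subset I_k$ and $C_k\subset J_k$. Set
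\[
z_k=T_kA_k+S_k1_{C_k}\in C(K,Y).
\]

\emph{Step 2: the weights.} The matrices $U_kA_k$ have disjoint rows and disjoint columns, and $\gamma(U_kA_k)\leqslant n$. The sets $C_k$ are disjoint. By Lemma \ref{gamma}$(ii)$ and \eqref{groth}, for all finitely supported scalar sequences $(\theta_k)$,
\[
\Bigl\|\sum_k\theta_kz_k\Bigr\|\leqslant(k_Gn\|T\|+\|S\|)\max_k|\theta_k|.
\]
So, for each $t\in K$, the series $\sum_kz_k(t)$ is weakly unconditionally Cauchy in $Y$. Since $Y$ contains no copy of $c_0$, this series converges \cite{BP}, and $\|z_k(t)\|\to0$.

Apply Lemma \ref{weights} to the functions $u_k(t)=\|z_k(t)\|$, with the constants $\ee/3$ and $\eta^2$. Keep the indices $k_1<\cdots<k_m$ which it provides, and rename them $1,\ldots,m$. We still have $\sum_{k=1}^m\ee_k\leqslant\ee/3$. We also have a probability vector $(p_k)_{k=1}^m$ such that for each $t\in K$ there is $G\subset\{1,\ldots,m\}$ with
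\begin{equation}\label{G}
p(G)\leqslant\eta^2\qquad\text{and}\qquad\sum_{1\leqslant k\leqslant m,\ k\notin G}\|z_k(t)\|\leqslant\ee/3.
\end{equation}

\emph{Step 3: the block $\mathbf a_0$.} Now that $m$ is known, identify $J'$ with $J_0\times\Delta_m$, where $J_0$ is infinite. Define $V_0:c_0(J_0)\to c_0(J)$ by $(V_0g)(c,\sigma)=g(c)$ on $J'$ and $V_0g=0$ elsewhere. Let $U_0$ be the tensor product of the inclusion $c_0(I_0)\to c_0(I)$ with $V_0$. For $1\leqslant k\leqslant m$, define functions $\rho_k$ on $I$ and $r_k$ on $J$ by
\[
\rho_k(i,s)=s\ \text{ on }R_k\times\Delta_1,\qquad r_k(c,\sigma)=\sigma_k\ \text{ on }J',
\]
both being zero elsewhere. The formula
\[
Hg=\sum_{k=1}^m\sqrt{p_k}\,\rho_k\otimes(r_k\cdot V_0g)
\]
defines a bounded operator $H:c_0(J_0)\to c_0(I)\tim c_0(J)$. Put
\[
T_0=TU_0,\qquad S_0=SV_0+TH.
\]
The inductive hypothesis, applied to $T_0$, $S_0$ and $\ee_0=\ee/3$, gives a block $\mathbf a_0=(R_0,C_0,A_0)$ with $R_0\subset I_0$ and $C_0\subset J_0$.

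\emph{Step 4: the amalgam.} Let $\mathbf a=(R,C,A)$ be the amalgam of $\mathbf a_0,\ldots,\mathbf a_m$ with weights $p$. Then $R\subset I$, $C\subset J$, and
\[
A=\sum_{k=0}^mU_kA_k+H1_{C_0}.
\]
Propositions \ref{upper}$(i)$ and \ref{lower} give $\gamma(A)\leqslant n+1$ and $\lambda(\mathbf a)\geqslant(n+1)/2$. This is $(a)$ for $n+1$.

Fix $t\in K$ and choose $G$ as in \eqref{G}. For $k\in G\cup\{0\}$, let $F_k\subset C_k$ be the set which $(b)$ associates with $t$ for the block $\mathbf a_k$. For the other $k\leqslant m$, let $F_k=\varnothing$. Put $F=(F_0\times\Delta_m)\cup\bigcup_{k\in G}F_k$. By Proposition \ref{upper}$(ii)$ and the triangle inequality in the Euclidean plane,
\[
\gamma(A_F)\leqslant\sqrt{(\sqrt n+n\eta)^2+1}+\eta\leqslant\sqrt{n+1}+(n+1)\eta.
\]
Moreover,
\[
A_{C\setminus F}=\sum_{k=0}^mU_k(A_k)_{C_k\setminus F_k}+H1_{C_0\setminus F_0},\qquad1_{C\setminus F}=\sum_{k=0}^mV_k1_{C_k\setminus F_k},
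\]
and therefore
\[
TA_{C\setminus F}+S1_{C\setminus F}=\sum_{k=0}^m\bigl(T_k(A_k)_{C_k\setminus F_k}+S_k1_{C_k\setminus F_k}\bigr).
\]
For $k\in G\cup\{0\}$, the value at $t$ of the $k$th summand has norm at most $\ee_k$. For the other $k$, the summand is $z_k$. By \eqref{G}, the value of the sum at $t$ has norm at most $\ee/3+\ee/3+\ee/3=\ee$. This is $(b)$ for $n+1$.
\end{proof}

\section{The polyhedrality and the embeddings of $C(K_1)\tim\cdots\tim C(K_d)$}\label{last}

We can now assemble the results. We begin with renormings, where the answer covers all metrizable factors.

\begin{theorem}\label{final1}
Let $K_1,\ldots,K_d$ be non-empty compact metric spaces and $X=C(K_1)\tim\cdots\tim C(K_d)$. The following are equivalent.
\begin{enumerate}[(i)]
\item Each $K_i$ is countable.
\item $X$ is isomorphically polyhedral.
\item Every equivalent norm on $X$ is approximable by norms which are real analytic away from the origin.
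\item $X$ has an equivalent Fr\'echet differentiable norm.
\item $X$ is $c_0$-saturated.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{CK} and Theorem \ref{sums} give $(i)\Rightarrow(ii)$. Theorems \ref{dfh} and \ref{fonf} give $(ii)\Rightarrow(iii)$ and $(ii)\Rightarrow(v)$, and $(iii)\Rightarrow(iv)$ is clear. If some $K_i$ is uncountable, then $C(K_i)$, and hence $X$, contains $\ell_1$. This excludes $(v)$. It also excludes $(iv)$, since a separable space with a Fr\'echet differentiable norm has a separable dual.
\end{proof}

To pass to non-metrizable spaces, recall that a metrizable continuous image of a scattered compact space is scattered, and hence countable (see \cite{PS}).

\begin{corollary}
If $K_1,\ldots,K_d$ are scattered compact Hausdorff spaces, then every separable subspace of $C(K_1)\tim\cdots\tim C(K_d)$ is isomorphically polyhedral.
\end{corollary}

\begin{proof}
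Such a subspace lies in the closure of $E_1\otimes\cdots\otimes E_d$ for some separable closed unital subalgebras $E_i\subset C(K_i)$. Each $E_i$ is isometric to $C(L_i)$, where $L_i$ is a metrizable continuous image of $K_i$ and so is countable. By Lemma \ref{sub}, the closure in question is isomorphic to $C(L_1)\tim\cdots\tim C(L_d)$. Apply Theorem \ref{final1}.
\end{proof}

\begin{theorem}\label{final2}
Let $K$ be a scattered compact Hausdorff space and let $Y$ be a Banach space which contains no copy of $c_0$. Then $c_0\tim c_0$ does not embed into $C(K,Y)$.
\end{theorem}

\begin{proof}
Let $T:c_0\tim c_0\to C(K,Y)$ be an operator, and let $(x_j)$ be dense in $c_0\tim c_0$. The image $L$ of $K$ under the map $t\mapsto((Tx_j)(t))_j\in Y^{\nn}$ is compact and metrizable, hence countable. The range of $T$ lies in the natural isometric copy of $C(L,Y)$ in $C(K,Y)$. So we may assume that $K$ is a countable compact metric space.

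Fix $n\geqslant1$. Apply Proposition \ref{induction} with $S=0$, $\ee=1$ and $\eta=n^{-1/2}$, and let $(R,C,A)$ be the resulting block. By \eqref{lambda}, $\|A\|_\pi\geqslant n/2$. For $t\in K$, choose $F$ as in $(b)$. By \eqref{groth},
\[
\|(TA)(t)\|\leqslant\|T\|\,\|A_F\|_\pi+\|(TA_{C\setminus F})(t)\|\leqslant2k_G\|T\|\sqrt n+1.
\]
Thus
\[
\frac{\|TA\|}{\|A\|_\pi}\leqslant\frac{4k_G\|T\|}{\sqrt n}+\frac2n.
\]
Since $n$ is arbitrary, $T$ is not bounded below.
\end{proof}

The last corollary contains Theorem \ref{main2}.

\begin{corollary}\label{final3}
Let $X_1$ and $X_2$ be non-zero Banach spaces. The following are equivalent.
\begin{enumerate}[(i)]
\item $X_1\tim X_2$ embeds into $C(K)$ for some scattered compact Hausdorff space $K$.
\item One of the two spaces is finite dimensional, and the other embeds into $C(K)$ for some scattered compact Hausdorff space $K$.
\end{enumerate}
\end{corollary}

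\begin{proof}
If $\dim X_1=m$ and $X_2$ embeds into $C(K)$, then $X_1\tim X_2$ is isomorphic to $X_2^m$, which embeds into $C(K\times\{1,\ldots,m\})$. So $(ii)$ implies $(i)$.

Assume $(i)$. Both spaces embed into $X_1\tim X_2$, and hence into $C(K)$. If both were infinite dimensional, each would contain a copy of $c_0$ by \cite{PS}. By Lemma \ref{sub}, $c_0\tim c_0$ would then embed into $X_1\tim X_2$, and so into $C(K)$. This contradicts Theorem \ref{final2} with $Y=\rr$.
\end{proof}

\end{document}
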